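# Giant Hall imbalance at the magic fluxes of synthetic fermionic ladders: scaling laws and finite-density divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hall imbalance of non-interacting fermions on a flux ladder with any number of legs $M$, when the rung tunneling $\Omega$ is large compared with the leg tunneling $t$. Each magic flux between $0$ and $\pi$ carries an integer $c\ge2$, which is either the magnitude of a Hofstadter Chern number or the denominator of the flux. In a flux window of width $(t/\Omega)^{c-1}$, the Hall imbalance is of order $(\Omega/t)^{c-2}$ at generic density. We obtain its amplitude and line shape explicitly. The existing second-order theory is the case $c=2$. Every ladder with $M\ge5$ has a magic flux with $c\ge3$, where the response grows without bound with $\Omega/t$. Near such a flux the exact Hall imbalance also diverges at a density in the interior of a band. Away from these windows we find a closed formula for all $M$, and we count the sign reversals. The central band of odd ladders follows a modified law, which we derive as well.

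## I. Introduction

Coupling the internal states of atoms in a one-dimensional optical lattice produces a ladder threaded by a tunable flux [1,2]. A current along the legs polarizes the ladder across its width. The ratio of polarization to current is the Hall imbalance $\Delta_H$. Greschner, Filippone and Giamarchi showed that at weak flux it is independent of density and interactions in a broad single-band regime [3]. Such a universal response has been observed with fermions [4]. Bosonization has since given results for interacting two-leg ladders and for multi-leg bosonic ladders [5].

The closest work to ours is by Ferraretto, Acciai and Capone [6], who studied free fermions at arbitrary flux. They expanded the bands to second order in $t/\Omega$ and identified *magic fluxes*, at which the first-order dispersion disappears. Around them they found Lifshitz transitions between two and four Fermi points, sign reversals, and a strong density dependence. In their examples, $M=2,3,4$, the imbalance stays bounded at fixed density as $\Omega/t\to\infty$, and it diverges only for an almost empty or almost full band. They noted that the exact bands can have more Fermi points, and that second order is insufficient for the central band of odd ladders.

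Here we find the leading nonvanishing term of the dispersion at each magic flux, whatever its order. We show that:

1. Near a magic flux of index $c$, $\Delta_H$ scales as $(\Omega/t)^{c-2}$ [Eq. (14)]. The lowest band reaches $c=\lceil M/2\rceil$.
2. For $c\ge3$, the exact $\Delta_H$ diverges as $(n-n_*)^{-2}$ at a density $n_*$ inside the band [Eq. (16)].
3. Between magic fluxes, $\Delta_H$ has a closed form [Eq. (7)]. Its zeros supply about half of all the sign reversals [Eq. (15)].

We use several known ideas about the Hofstadter model. The opening of gaps at high orders of perturbation theory, and their labeling by a Diophantine equation, go back to Thouless, Kohmoto, Nightingale and den Nijs (TKNN) [7]. Hatsugai related these labels to the edge states of strips whose width is commensurate with the flux [8]. The exact periodicity of bulk levels is due to Chambers [9]. Chern numbers have also been extracted from wave-packet motion in narrow strips [10]. Our results concern the consequences for the Hall imbalance of a Fermi sea.

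Section II defines the model, and Sec. III solves it away from the magic fluxes. Section IV treats the magic fluxes, Sec. V gives examples, and Sec. VI concludes. The Appendix covers the central band.

## II. Model

We use the ladder of Ref. [6], with flux $\gamma$ per plaquette, Aharonov–Bohm phase $\phi$ and polarizing field $\nu$. Set
$$W=M+1,\qquad \lambda=t/\Omega,\qquad F=2\nu/\Omega .$$
After a sign change on alternate legs, the Bloch Hamiltonian in units of $\Omega$ is
$$(h\psi)_\sigma=-\psi_{\sigma+1}-\psi_{\sigma-1}+\big[F\sigma-2\lambda\cos(k+\sigma\gamma-\phi)\big]\psi_\sigma . \tag{1}$$
Here $\sigma=-\frac{M-1}{2},\dots,\frac{M-1}{2}$ and $\psi_{\pm W/2}=0$.

For the band $p=0,\dots,M-1$, write $m=p+1$ and $\theta=\pi m/W$. At $\lambda=F=0$ its energy is $-2\cos\theta$. Its wave function is $\sqrt{2/W}\sin\theta x$, with $x=\sigma+W/2$.

We take the thermodynamic limit first, and then small $\lambda>0$ at fixed $M$. The bands are then separated by gaps. At $n=p+f$ particles per rung, with $0<f<1$, only band $p$ is partially filled. Particle–hole symmetry gives $\Delta_H(M-n)=-\Delta_H(n)$. We therefore assume $m<W/2$, leaving $m=W/2$ to the Appendix.

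Let $e(k)$ be the band energy and $Y(k)=\langle\sigma\rangle=\partial_Fe$, both at $\phi=F=0$. The first is even in $k$ and the second is odd. The occupied set $S$ is the sublevel set of $e$ of measure $2\pi f$. Since $P_y=2\sum_{k\in S}Y(k-\phi)$ and $J_x=\Omega\sum_{k\in S}e'(k-\phi)$,
$$\Delta_H=2t\lim_{\phi\to0}\frac{P_y}{J_x}=4\lambda\,\frac{\int_S Y'\,dk}{\int_S e''\,dk}. \tag{2}$$
The denominator is the sum of $|e'|$ over the Fermi points, so it is never negative.

The matrix (1) is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple. Hence $e$ and $Y$ are jointly analytic in all real parameters, and the Taylor remainders below can be differentiated in $k$. The term of order $\lambda^j$ contains only harmonics of $k$ up to the $j$th.

## III. Closed solution away from the magic fluxes

### A. Hall imbalance

At $\lambda=0$, define real functions $a$ and $b$ by
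$$A(\gamma)=\sum_\sigma\psi_\sigma^2e^{i\gamma\sigma}=a(\gamma)+iFb(\gamma)+O(F^2).$$
The first-order energy shift is $-2\lambda\,\mathrm{Re}(e^{ik}A)$, so
$$e=-2\cos\theta-2\lambda a\cos k+O(\lambda^2),\qquad Y=2\lambda b\sin k+O(\lambda^2). \tag{3}$$

Both functions can be found without summing over other bands. Multiply the equation $\psi_{\sigma+1}+\psi_{\sigma-1}=(F\sigma-e)\psi_\sigma$ by $\psi_\sigma e^{i\gamma\sigma}$ and sum over $\sigma$. This gives
$$2\cos\tfrac\gamma2\,\sum_\sigma\psi_\sigma\psi_{\sigma+1}e^{i\gamma(\sigma+1/2)}=\hat wA,\qquad \hat w=-e-iF\partial_\gamma .$$
Next multiply the same equation by $(\psi_{\sigma+1}-\psi_{\sigma-1})e^{i\gamma\sigma}$, sum, and eliminate the bond sum. With $\tau=\tan(\gamma/2)$, the result is
$$(2\sin\gamma-\hat w\tau\hat w)A=(n_-+n_+)\sin\tfrac{W\gamma}2+i(n_--n_+)\cos\tfrac{W\gamma}2 , \tag{4}$$
where $n_\pm=\psi^2_{\pm(M-1)/2}$.

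By reflection symmetry, $e$ and $n_-+n_+$ are even in $F$. At $F=0$ the latter equals $4\sin^2\theta/W$. Define
$$D=\sin^2\theta-\sin^2(\gamma/2),$$
so that $2\sin\gamma-4\tau\cos^2\theta=4\tau D$. The zeroth order of Eq. (4) gives
$$a=\frac{\sin^2\theta\,\sin(W\gamma/2)}{W\tau D}. \tag{5}$$
At first order in $F$, setting $\gamma=0$ fixes $n_--n_+=F\cos\theta$. It follows that
$$b=\frac{\cos\theta}{4\tau D}\Big[\cos\tfrac{W\gamma}2-2\tau'a-4\tau a'\Big]. \tag{6}$$
The singularities at $D=0$ are removable.

Where $a\ne0$, the band is monotonic on $[0,\pi]$ for small $\lambda$. Equation (2) then becomes $4\lambda Y(k_F)/e'(k_F)=4\lambda b/a+O(\lambda^2)$. Inserting Eqs. (5) and (6),
$$\boxed{\;\Delta_H=-\frac{\lambda\cos\theta}{D}\left[W\Big(1+\frac{\sin^2(\gamma/2)}{\sin^2\theta}\Big)\cot\frac{W\gamma}{2}+\frac{2\sin\gamma}{D}-\frac{2}{\sin\gamma}\right]+O(\lambda^2).\;} \tag{7}$$
For the lowest band of $M=2$ and $M=3$, this reduces to the known values $-2\lambda\tau$ and $-4\sqrt2\,\lambda\tau$ [4,6].

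### B. Poles and zeros

The zeros of $a$ in $(0,\pi)$ are the magic fluxes of Ref. [6],
$$\gamma_q=2\pi q/W,\qquad 0<q<W/2,\quad q\ne m,$$
with $q$ an integer. There are $Z=\lfloor M/2\rfloor-1$ of them. At these points
$$a'=(-1)^q\frac{\sin^2\theta}{2\tau D},\qquad b=-(-1)^q\cos\theta\,\frac{\sin^2\theta+\sin^2(\gamma_q/2)}{4\tau D^2}. \tag{8}$$
Neither vanishes, so each $\gamma_q$ is a simple pole of $b/a$.

The function $b$ equals $\sin(\gamma/2)$ for even $M$, or $\sin\gamma$ for odd $M$, times a polynomial in $\cos\gamma$ of degree at most $Z$. It thus has at most $Z$ zeros in $(0,\pi)$, counted with multiplicity. Equation (7) gives the following signs of $b/a$.

- As $\gamma\to0$, its sign is that of $(W^2+2)\sin^2\theta-15$. This is negative for $m=1$, because $W\sin\theta<\pi$ and $W\ge3$. It is positive for $m\ge2$, because $W\sin\theta\ge4$.
- As $\gamma\to\pi$, it is negative.
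- Across $\gamma_q$ it goes from positive to negative if $q<m$, and from negative to positive if $q>m$.

The poles cut $(0,\pi)$ into $Z+1$ intervals. The signs at the two ends agree only on the first interval and on the interval containing $2\theta$. These are the same interval if $m=1$, and different intervals otherwise. Every other interval contains a zero, and additional zeros would have to come in pairs. Hence $b$ has exactly $Z$ zeros for $m=1$ and exactly $Z-1$ for $m\ge2$, all simple.

## IV. Resonances at the magic fluxes

### A. The band at a magic flux

Define the *index* $c$ of $\gamma_q$ as the least positive integer such that
$$cq\equiv0\ \text{ or }\ \pm m\pmod W. \tag{9}$$
The condition $q\ne m$ is equivalent to $c\ge2$. Let $d=\gcd(q,W)$, so that $s=W/d$ is the reduced denominator of $\gamma_q/2\pi$. There are two cases.

- **Edge case, $d\mid m$.** Here $cq=\pm m+lW$ for an integer $l$, and $c<s/2$. After division by $d$, this is the TKNN equation for gap number $m/d$. Thus $c$ is the magnitude of the Chern number of that gap of the two-dimensional Hofstadter model [7,8].
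- **Bulk case, $d\nmid m$.** Here $c=s$.

We now show that, at $\gamma=\gamma_q$,
$$e(k)=\bar e(\lambda)+G\lambda^c\cos ck+O(\lambda^{c+1}). \tag{10}$$
The term $\bar e$ does not depend on $k$, and the amplitude is nonzero:
$$G=\begin{cases}\displaystyle(-1)^{cq+(c-1)(l+1)}\prod_{j=1}^{c-1}\Big(2\sin\frac{j\gamma_q}2\Big)^{-2}&\text{(edge)},\\[3mm]\displaystyle-(-1)^{sq}\,\frac{2\sin\theta}{s\sin s\theta}&\text{(bulk)}.\end{cases} \tag{11}$$

*Closing the rung.* Add a site $x=0$ and impose $\psi_{x+W}=(-1)^m\psi_x$. The potential
$$V_x=-2\lambda\cos(\kappa+\gamma_qx),\qquad \kappa=k-\pi q,$$
has period $W$, so it defines a ring Hamiltonian $h_R$. The matrix $h$ is the compression of $h_R$ to the vectors with $\psi_0=0$.

The unperturbed ring states are plane waves $|P\rangle$, with $P\in\theta+2\pi\mathbb Z/W$ and energy $-2\cos P$. The level $-2\cos\theta$ is the doublet $|\pm\theta\rangle$. One application of $V$ shifts $P$ by $\pm\gamma_q$, with amplitude $-\lambda e^{\pm i\kappa}$.

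*Effective Hamiltonian.* Let $\Pi$ project on the doublet, and let $R$ be the unperturbed reduced resolvent at its energy. Degenerate perturbation theory [11] provides a real unitary $\mathcal U=1+O(\lambda)$, analytic in $\lambda$, that maps the doublet onto an invariant subspace of $h_R$. The $j$th order of $h_{\rm eff}=\Pi\,\mathcal U^\dagger h_R\,\mathcal U\Pi$ is $\Pi V(RV)^{j-1}\Pi$, plus products of $j$ factors $V$ and powers of $R$ that contain at least one intermediate $\Pi$.

By Eq. (9), a path of fewer than $c$ steps between doublet states has equally many steps in each direction. Its contribution is diagonal and independent of $k$. The two diagonal entries of $h_{\rm eff}$ are equal, since complex conjugation exchanges $|\pm\theta\rangle$. Below order $c$, therefore, $h_{\rm eff}$ is a $k$-independent multiple of the identity. The only new contributions at order $c$ are paths with all steps in one direction, and these have no intermediate $\Pi$.

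In the edge case, one such path leads from $-\theta$ to $\theta$. Its $j$th energy denominator is
$$2\cos(\theta\mp j\gamma_q)-2\cos\theta=4(-1)^l\sin\frac{(c-j)\gamma_q}2\,\sin\frac{j\gamma_q}2 .$$
Hence
$$\langle\theta|h_{\rm eff}|-\theta\rangle=\frac{(-1)^{l(c-1)}(-\lambda)^ce^{\pm ic\kappa}}{\prod_{j=1}^{c-1}(2\sin\frac{j\gamma_q}2)^2}+O(\lambda^{c+1}). \tag{12}$$

In the bulk case, no path connects $-\theta$ to $\theta$, and two directed paths of length $s$ return to $\theta$. We use the identity
$$\prod_{j=0}^{s-1}[2\cos\vartheta-2\cos(\theta+j\gamma_q)]=2\cos s\vartheta-2\cos s\theta .$$
Dividing by the $j=0$ factor and letting $\vartheta\to\theta$ shows that the product of denominators is $(-1)^{s-1}s\sin s\theta/\sin\theta$. The two paths therefore add $-2\lambda^s\cos(s\kappa)\sin\theta/(s\sin s\theta)$ to the diagonal.

*Reopening the rung.* The invariant subspace is two-dimensional, so it contains a unit vector $\chi$ with $\chi_0=0$. Up to a phase,
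$$\mathcal U^\dagger\chi=(|\theta\rangle-|-\theta\rangle)/\sqrt2+O(\lambda).$$
This is a trial state for $h$. By the matrix elements just found, its mean energy is the right-hand side of Eq. (10), with $G$ given by Eq. (11). Its residual satisfies
$$\|(h-\langle h\rangle)\chi\|\le\|(h_R-\langle h\rangle)\chi\|=O(\lambda^c).$$
The other eigenvalues of $h$ lie at a distance of order one, so $\chi$ has weight $O(\lambda^{2c})$ on them. Thus $e=\langle h\rangle+O(\lambda^{2c})$, which proves Eq. (10).

In the bulk case $h_{\rm eff}$ is a multiple of the identity to all orders, and it depends on $k$ only through $e^{isk}$. Then $\chi$ is an exact eigenvector and $e(k+2\pi/s)=e(k)$ exactly, in agreement with Ref. [9].

### B. Scaling law

Fix a small neighborhood of $\gamma_q$ on which $b\neq0$ and $a'\ne0$. Moving away from $\gamma_q$ restores the first-order term in Eq. (3), and changes the higher orders by $O(\lambda^2|\gamma-\gamma_q|)$. Introduce
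$$u=\frac{2a(\gamma)}{|G|\lambda^{c-1}},\qquad g=\operatorname{sgn}G,\qquad E_u(k)=g\cos ck-u\cos k .$$
Since $a$ has a simple zero, $\lambda^2|\gamma-\gamma_q|=O(\lambda^{c+1}|u|)$. Throughout the neighborhood we therefore have
$$e(k)=\text{const}+|G|\lambda^c\big[E_u(k)+O\big(\lambda(1+|u|)\big)\big]. \tag{13}$$
For bounded $u$, the bracket is analytic in $(k,u,\lambda)$, including at $\lambda=0$.

Let $S_u$ be the sublevel set of $E_u$ of measure $2\pi f$, and define
$$I=\int_{S_u}\cos k\,dk,\qquad K=\int_{S_u}E_u''\,dk=\sum_{k_F}|E_u'(k_F)|,\qquad \Phi(u,f)=\frac IK .$$
Our main result is
$$\boxed{\;\Delta_H=\frac{8\,b(\gamma)}{|G|}\Big(\frac\Omega t\Big)^{c-2}\Big[\Phi(u,f)+\frac{o(1)}{1+|u|}\Big].\;} \tag{14}$$
It holds as $\lambda\to0$, uniformly wherever $K/(1+|u|)$ is bounded away from zero. This includes ordinary Lifshitz transitions. At any $(u,f)$ where no Fermi velocity vanishes, the error is $O(\lambda)$.

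To prove this, divide the bracket in Eq. (13) by $1+|u|$. The exact and limiting profiles then differ by $O(\lambda)$, together with their first two derivatives. At equal filling, their Fermi levels also differ by $O(\lambda)$. So $S$ and $S_u$ differ only where the limiting profile lies within $O(\lambda)$ of its Fermi level.

The profiles $E_u/(1+|u|)$, including their limits $\mp\cos k$, form a compact family of nonconstant trigonometric polynomials. The measure of the region where $S$ and $S_u$ differ therefore tends to zero uniformly. It is $O(\lambda)$ when all Fermi points are simple. Consequently
$$\int_SY'\,dk=2\lambda b\,[I+o(1)],\qquad \int_Se''\,dk=|G|\lambda^c\,[K+(1+|u|)\,o(1)],$$
and Eq. (2) gives Eq. (14).

The line shape $\Phi$ depends on the ladder only through $c$ and $g$. For large $|u|$ it behaves as $1/u$, so Eq. (14) joins Eq. (7). At $u=0$ there are $2c$ Fermi points. The enhancement arises because the current response falls to order $\lambda^c$ while the polarization response remains of order $\lambda$.

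### C. Sign reversals

We first show that $I$ has the sign of $u$. The set $S_0$ has period $2\pi/c$, so $I=0$ at $u=0$. Among sets of measure $2\pi f$, $S_u$ uniquely minimizes $\int E_u$ and $S_0$ uniquely minimizes $\int E_0$. Adding the two inequalities gives $uI\ge0$, with equality only if $S_u=S_0$. For $u\ne0$, equality would force $\cos k$ to take the same value at all $2c\ge4$ Fermi points, which is impossible.

At $u=0$ all Fermi speeds equal $c\sin\pi f$. The Fermi level does not move to first order in $u$, because $\sum_{k_F}\cos k_F=0$. Hence
$$\partial_uI\big|_{u=0}=\frac{\sum_{k_F}\cos^2k_F}{c\sin\pi f}>0 .$$
By the implicit function theorem, the exact numerator of Eq. (2) has a single simple zero near $u=0$, located at $u=O(\lambda)$. The uniform estimate in Sec. IV B excludes other zeros in the neighborhood of $\gamma_q$. The true zero of $\Delta_H$ thus lies at $\gamma_q+O(\lambda^c)$.

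In the bulk case this bound improves. At $\gamma_q$ the set $S$ has exact period $2\pi/c$, so only harmonics of $Y$ of degree at least $c$ contribute. These are $O(\lambda^c)$. The zero is then at $u=O(\lambda^{c-1})$, that is, at $\gamma_q+O(\lambda^{2c-2})$.

Outside these neighborhoods, $\Delta_H/\lambda$ is analytic at $\lambda=0$, and the simple zeros of Sec. III B persist. Fix $f$ and a small $\eta>0$. For sufficiently small $\lambda$, the number of sign reversals of $\Delta_H$ in $\eta\le\gamma\le\pi-\eta$ is therefore exactly
$$2\lfloor M/2\rfloor-2\quad(p=0),\qquad 2\lfloor M/2\rfloor-3\quad\big(0<p<\tfrac{M-1}2\big). \tag{15}$$

### D. Divergence at finite density

For $c\ge3$, all Fermi velocities can vanish together. Take $g=1$. The other sign follows from $E\to-E$, $u\to-u$, $f\to1-f$. We have
$$E_u'=\sin k\,[u-c\rho(k)],\qquad \rho(k)=\frac{\sin ck}{\sin k}.$$
Let $k_*$ minimize $\rho$ on $(\pi/c,2\pi/c)$, and set $u_*=c\rho(k_*)\le-c$. The minimum is nondegenerate, because $\rho$ is a polynomial in $\cos k$ with only real simple zeros. At $(k_*,u_*)$ we thus have $E'=E''=0$ and $E'''\ne0$.

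We claim that $E_{u_*}$ takes the value $E_{u_*}(k_*)$ nowhere else in $[0,\pi]$. The lobes of $|\rho|$ decrease toward $k=\pi/2$, so $c|\rho|\le|u_*|$ on $[\pi/c,\pi-\pi/c]$. Also $\rho\ge0$ on $[0,\pi/c]$. Hence $E_{u_*}$ decreases strictly up to $\pi-\pi/c$. On the remaining interval there are two cases.

- For odd $c$, $\rho\ge0$ and $E_{u_*}$ continues to decrease.
- For even $c$, $E_{u_*}\le1-c\cos(\pi/c)<-1$. In contrast, $E_{u_*}(k_*)>-1$, since $k_*<\pi/2$.

This proves the claim.

The Jacobian of $(E',E'')$ with respect to $(k,u)$ is $-E'''\sin k_*\ne0$. For every sufficiently small $\lambda$, the *exact* band therefore has a horizontal inflection point $\tilde k=k_*+O(\lambda)$, at a flux
$$\gamma_*=\gamma_q+\frac{u_*G}{2a'(\gamma_q)}\lambda^{c-1}+O(\lambda^c).$$
This expression holds for both signs of $G$.

In a fixed neighborhood of $\tilde k$, $e'''$ keeps its sign, so the band is strictly monotonic there. Elsewhere in $[0,\pi]$, the claim keeps the band away from $e(\tilde k)$. Let $n_*$ be the density at which $k_F=\tilde k$. It equals $p+1-\tilde k/\pi$ for $g=1$ and $p+\tilde k/\pi$ for $g=-1$. Nearby densities have only two Fermi points, and so
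$$\Delta_H(n,\gamma_*)=\frac{4\lambda Y(k_F)}{e'(k_F)}\sim\frac{8\lambda\,Y(\tilde k)}{\pi^2e'''(\tilde k)}\,\frac1{(n-n_*)^2}\qquad(n\to n_*). \tag{16}$$
The coefficient is nonzero, since $Y(\tilde k)=2\lambda b\sin k_*+O(\lambda^2)$. This divergence occurs at finite $\Omega/t$, and its filling stays away from $0$ and $1$ as $\lambda\to0$.

### E. Finite temperature

The resonance does not require a temperature below the bandwidth. Suppose the occupations are Fermi–Dirac at temperature $T$ and remain fixed while $\phi$ is switched on, as in slow collisionless driving. Integration by parts gives
$$\Delta_H=4\lambda\,\frac{\sum_{\rm bands}\int n_F'(e)\,e'Y\,dk}{\sum_{\rm bands}\int n_F'(e)\,e'^2\,dk}.$$
Take $u$ bounded and $\Omega\lambda^c\ll T\le t$. The other bands contribute terms exponentially small in $1/\lambda$. On band $p$, $n_F'$ is constant up to a relative error $o(1)$. Inserting Eqs. (3) and (13),
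$$\Delta_H=\frac{8b}{|G|}\Big(\frac\Omega t\Big)^{c-2}\Big[\frac{u}{u^2+c^2}+o(1)\Big]. \tag{17}$$
The exponent is unchanged, and the line shape no longer depends on density.

## V. Examples

### A. 4-leg ladder

The magic fluxes are $4\pi/5$ for $p=0$ and $2\pi/5$ for $p=1$. Both have $c=2$, with $G=1/(4\sin^2\frac{2\pi}5)$ and $G=-1/(4\sin^2\frac\pi5)$, respectively.

For $c=2$, the Lifshitz transitions of $E_u$ occur at $|u|=4\cos^2\frac{\pi f}2$ if $g=1$, and at $|u|=4\sin^2\frac{\pi f}2$ if $g=-1$. By Eq. (8), their distances from $\gamma_q$ are
$$\frac{4\lambda\cos^2(\pi f/2)}{\sqrt{5-2\sqrt5}}\quad(p=0),\qquad \frac{4\lambda\sin^2(\pi f/2)}{\sqrt{5+2\sqrt5}}\quad(p=1).$$
These reproduce the transitions $L_1$ and $L_2$ of Ref. [6].

### B. 5-leg ladder

For the lowest band, Eq. (7) reads
$$\Delta_H\simeq-4\sqrt3\,\lambda\,\frac{5+6\cos\gamma}{1+2\cos\gamma}\,\tan\frac\gamma2 .$$
The two sign reversals lie near $\gamma=2\pi/3$ and $\cos\gamma=-5/6$.

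The magic flux $2\pi/3$ is of bulk type, with $c=3$, $G=-1/3$, $b=-1/2$ and $a'=-1/(4\sqrt3)$. As a check, the characteristic polynomial at this flux contains the factor
$$e^3-3(1+\lambda^2)e+2\lambda^3\cos3k .$$
Its root near $-\sqrt3$ has leading dispersion $-\frac13\lambda^3\cos3k$, as Eq. (10) requires.

Equation (14) becomes
$$\Delta_H\simeq-12\,\frac\Omega t\,\Phi(u,f),\qquad u\simeq-\frac{\sqrt3}2\Big(\frac\Omega t\Big)^2\Big(\gamma-\frac{2\pi}3\Big).$$
At $f=1/2$, the Fermi level of $E_u=\cos k\,(3-u-4\cos^2k)$ is zero. The Fermi points are $\pm\pi/2$ and, for $-1<u<3$, the four solutions of $4\cos^2k=3-u$. This gives
$$\Phi(u,\tfrac12)=\begin{cases}\dfrac{\sqrt{1+u}-1}{(3-u)(1+2\sqrt{1+u})},&-1<u<3,\\[3mm]\dfrac1{u-3},&u\le-1\ \text{or}\ u>3.\end{cases} \tag{18}$$
At $u=-1$ the number of Fermi points changes between two and six, and $\Delta_H\simeq3\Omega/t$. The pole at $u=3$ is the divergence (16), with $n_*\simeq1/2$ and $\gamma_*\simeq2\pi/3-2\sqrt3\lambda^2$. In the thermal regime (17), the extreme values are $\pm2\Omega/t$.

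### C. Wider ladders

For the lowest band and $M\ge4$, the first magic flux is $4\pi/(M+1)$. Equation (9) gives $c=\lceil M/2\rceil$ there, so
$$\Delta_H\propto(\Omega/t)^{\lceil M/2\rceil-2}.$$
No noncentral band has a larger index, since $c\le W/2$ in both the edge and the bulk case.

With six legs, the number of nuclear spin states of $^{173}$Yb, the fluxes $q=2,3$ have $c=3,2$. With ten legs, as for $^{87}$Sr, the fluxes $q=2,3,4,5$ have $c=5,4,3,2$. In both ladders $M+1$ is prime, so every index is the magnitude of a Chern number.

## VI. Conclusions and Outlook

We have obtained the strong-rung Hall imbalance for any number of legs and for fluxes $0<\gamma<\pi$. Around each magic flux, the height, width and shape of the response are governed by the integer $c$ of Eq. (9). Second-order theory describes the case $c=2$. From five legs onward there are magic fluxes with $c\ge3$, where the response grows as a positive power of $\Omega/t$ and diverges inside a band.

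The estimates hold at fixed $M$ and sufficiently small $t/\Omega$, and their constants depend on $M$. We have not revisited the neighborhood of $\gamma=\pi$, which was studied at second order in Ref. [6].

Interactions, disorder and trapping are not included. They are likely to matter once they compete with the small bandwidth $t^c/\Omega^{c-1}$. Whether the enhancement survives SU($M$) interactions remains open.

## Appendix: The central band

Let $M$ be odd and $m=W/2$, so that $\theta=\pi/2$. Conjugating $h$ by $(-1)^x$ shows that $e$ is odd under $(\lambda,F)\to(-\lambda,-F)$. Hence $b\equiv0$ and
$$Y=\lambda^2y(\gamma)\sin2k+O(\lambda^4).$$
Equation (5) still holds, and $a$ has a simple zero at every $\gamma_q$ with $0<q<m$. Away from these fluxes, $\Delta_H=O(\lambda^2)$.

*Dispersion at $\gamma_q$.* For odd $s$, the bulk case of Sec. IV A applies unchanged. For even $s$ we have $c=s/2$, and both signs in $cq=\pm m+lW$ are possible, with values of $l$ differing by one. The two terms (12) must be added. Let $G$ denote the edge value (11) for the upper sign.

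If $c$ is odd, the amplitude doubles. If $c$ is even, the off-diagonal element is $-2iG\lambda^c\sin ck+O(\lambda^{c+2})$, since all connecting paths have even length. We then need $\chi$ to first order. The perturbed plane wave $\mathcal U|\theta\rangle$ has amplitude proportional to
$$v=1+i\lambda\frac{\sin\kappa}{\sin\gamma_q}+O(\lambda^2)$$
at $x=0$. Thus $\mathcal U^\dagger\chi\propto\bar v|\theta\rangle-v|-\theta\rangle$, and the leading dispersion is $-\mathrm{Re}\,[v^2\langle\theta|h_{\rm eff}|-\theta\rangle]$.

In all cases $e=\text{const}+\tilde G\lambda^{r}Q(k)+O(\lambda^{r+1})$, with:

| denominator | $r$ | $Q(k)$ | $\tilde G$ |
|---|---|---|---|
| $s$ odd | $s$ | $\cos sk$ | bulk value (11) |
| $s\equiv2\pmod 4$ | $s/2$ | $\cos(sk/2)$ | $2G$ |
| $s\equiv0\pmod 4$ | $s/2+1$ | $\sin k\,\sin(sk/2)$ | $-4(-1)^qG/\sin\gamma_q$ |

*Polarization at $\gamma_q$.* Write $\psi_{2j-1}=(-1)^{j-1}\xi_j$ and $\psi_{2j}=(-1)^{j-1}\zeta_j$, with $\xi_j=1+O(\lambda^2)$. Since $e=O(\lambda^3)$, to the required order
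$$\zeta_j-\zeta_{j-1}=V_{2j-1},\qquad \xi_j-\xi_{j+1}=V_{2j}\zeta_j,\qquad \zeta_0=0 .$$
Summation by parts over the odd sites gives
$$mY=\sum_{j=1}^{m-1}\big[(2j-m)\zeta_j^2+2j(j-m)V_{2j}\zeta_j\big]+O(\lambda^4).$$
The part of $\zeta_j$ proportional to $e^{i\kappa}$ is $-\lambda e^{i\kappa}(e^{2ij\gamma_q}-1)/(2i\sin\gamma_q)$. For $z^m=1$ and $z\ne1$,
$$\sum_{j=1}^{m-1}(2j-m)z^j=m\,\frac{z+1}{z-1},\qquad \sum_{j=1}^{m-1}j(j-m)z^j=\frac{2m}{2-z-z^{-1}} .$$
For $z=1$ the two sums are $0$ and $-m(m^2-1)/6$. With $C=\cos\gamma_q$, we obtain
$$y=\frac{(C-1)(2C^2-2C-1)}{4C^2\sin^3\gamma_q}\quad(\gamma_q\ne\tfrac\pi2),\qquad y=-\frac{m^2+2}3\quad(\gamma_q=\tfrac\pi2).$$
This never vanishes. A zero would require $2\cos\gamma_q=1-\sqrt3$, whose algebraic conjugate $1+\sqrt3$ exceeds $2$. All conjugates of $2\cos(2\pi q/W)$ lie in $[-2,2]$.

*Scaling law.* Set $u=2a/(|\tilde G|\lambda^{r-1})$ and $E_u=\operatorname{sgn}(\tilde G)\,Q-u\cos k$. At fixed $(u,f)$ with $K>0$, the argument of Sec. IV B gives
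$$\Delta_H=\frac{8y}{|\tilde G|}\Big(\frac\Omega t\Big)^{r-3}\Big[\frac1K\int_{S_u}\cos2k\,dk+o(1)\Big].$$
For $M=3$ and $\gamma_q=\pi/2$, we have $r=3$ and $\tilde G=y=-2$. The response is of order one in a flux window of width $(t/\Omega)^2$. This is consistent with the narrow interval in which Ref. [6] found numerically that second-order theory fails.
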